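\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{\mathbb P}
\newcommand{\ud}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Stability of BSDEs: the continuous case]{Stability of backward stochastic differential equations:\\ the general continuous case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the stability of Brownian systems of backward stochastic differential equations (BSDEs) whose generator is only continuous and of linear growth. The filtration, the driving martingale, the clock, the generator and the terminal value may all be perturbed. The solutions converge under every such perturbation if and only if the limit equation depends continuously on its terminal value. More generally, we identify all possible limits as measure-valued solutions, and we show that each of them is already a limit of exact solutions of the same equation with nearby terminal values. Uniqueness of the solution suffices for stability in dimension one. We show that it does not suffice for systems.
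\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the BSDE
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,\ud s-\int_t^TZ_s\,\ud W_s
\end{equation}
is stable. Here $W$ is a Brownian motion, $Y$ is $\R^\ell$-valued, the data may depend measurably on the path of $W$, and $f$ is continuous in $(y,z)$ with linear growth. Consider data $\mathscr D^k=(\mathbb G^k,X^k,C^k,\xi^k,f^k)$ consisting of a filtration, a martingale, a clock, a terminal value and a generator. They define the equation
\begin{equation}\label{bsdek}
Y^k_t=\xi^k+\int_{(t,T]}f^k(s,Y^k_{s-},Z^k_s)\,\ud C^k_s-\int_t^TZ^k_s\,\ud X^k_s-(N^k_T-N^k_t),
\end{equation}
where $N^k$ is a martingale orthogonal to $X^k$. Time discretisations and random walk schemes are of this form. Our question is:
\[
\text{`For which pairs $(\xi,f)$ does convergence of the data force convergence of the solutions?'}
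\]
Theorem \ref{main} answers it. The solutions converge along every convergent sequence of data if and only if they do so when the terminal value alone is perturbed. Thus the usual continuous dependence estimate on Wiener space, however it was obtained, implies the convergence of all these schemes. This is an analogue for BSDEs of the equivalence theorem of Lax and Richtmyer \cite{LR}.

\medskip
We recall what is known. For Lipschitz generators, Hu and Peng \cite{HP} proved stability in a fixed filtration. Briand, Delyon and M\'emin \cite{BDM1,BDM2} treated approximations of $W$ by random walks and by martingales. Papapantoleon, Possama\"i and Saplaouras \cite{PPS}, whose work is our starting point, allow limits with jumps and stochastic Lipschitz constants; see \cite{PST} for McKean--Vlasov equations. The method of \cite{BDM1,BDM2,PPS} needs Picard iterations that converge uniformly in $k$.

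Beyond the Lipschitz case, the results we know for varying filtrations rely on order or monotonicity. Cheridito and Stadje \cite{CS} study random walk schemes for scalar equations through comparison. Rozkosz and S{\l}omi\'nski \cite{RS} and Klimsiak, Rozkosz and S{\l}omi\'nski \cite{KRS} treat scalar monotone generators that do not depend on $z$. In the fixed Brownian filtration, Jia and Yu \cite{JY} showed that for scalar equations with continuous generators, uniqueness is equivalent to continuous dependence.

For forward equations, pathwise uniqueness implies convergence of approximations by a compactness argument \cite{KN,GK}. For BSDEs this argument meets an obstacle: the processes $Z^k$ are only weakly compact. Weak solutions have accordingly been constructed for generators that are independent of $z$, by Buckdahn, Engelbert and R\u a\c scanu \cite{BER}, or affine in $z$, by Bouchemella and Raynaud de Fitte \cite{BR}.

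\medskip
We show that this obstacle is real, and we describe it exactly. In the limit $Z^k$ becomes a Young measure, whose spread is carried by noise orthogonal to $W$. We call the resulting objects \emph{relaxed solutions}. By Theorem \ref{limits}, every limit point of solutions of \eqref{bsdek} is a relaxed solution. Conversely, every relaxed solution is a limit of \emph{exact} solutions of \eqref{bsde}, in the Brownian filtration and with the same generator, whose terminal values tend to $\xi$. Theorem \ref{counter} shows that relaxed solutions cannot be avoided. There is a two-dimensional equation with a unique solution that is unstable. There is also a four-dimensional unstable equation whose solution is unique on every filtered probability space.

The compactness step uses the Young measure technique of relaxed control \cite{ENJ} and follows \cite{BER,BR} in spirit. The converse adapts the chattering of relaxed controls and the martingale measure representation of \cite{EM}. It then removes the remaining error by an iteration in the spirit of convex integration; compare \cite{SW} for the Euler equations. The mechanism of the iteration is probabilistic: the accumulated error is staked in fair bets, which cancel it with high probability.

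The approximating martingales may jump, but our limit is always Brownian. In this respect \cite{PPS} is more general.

\medskip
Section \ref{sec:frame} sets up the framework. Section \ref{sec:main} states and proves the main theorems and discusses the assumptions. Section \ref{sec:ex} contains applications and the counterexamples. Some standard facts are collected in Appendix \ref{app}.

\subsection*{General notation}
We fix $T>0$ and integers $d,\ell\ge1$, and set $\sC:=C([0,T];\R^d)$ and $\sL:=L^2([0,T];\R^\ell)$. Vectors and matrices carry the Euclidean norm $|\cdot|$. Filtrations satisfy the usual conditions. We write $H\cdot X$ for a stochastic integral and $M^c$ for the continuous martingale part of $M$. Convergence \emph{in measure} refers to $\ud t\otimes\Pm$ on $[0,T]\times\Omega$. On any Euclidean space, $\chi_n(x):=\min\{1,(n+1-|x|)^+\}$. The letter $c$ denotes a constant that may change from line to line.

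\section{Framework}\label{sec:frame}

The limit data are fixed throughout and satisfy the following conditions.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The map $\xi:\sC\to\R^\ell$ is Borel and square-integrable under Wiener measure.
\item The map $f:[0,T]\times\sC\times\R^\ell\times\R^{\ell\times d}\to\R^\ell$ is predictable for the canonical filtration and continuous in $(y,z)$. Moreover,
\[
|f(t,w,y,z)|\le g_t(w)+L(|y|+|z|),
\]
where $L$ is a constant, $g\ge0$ is predictable, and $\int_0^Tg_t^2\,\ud t$ is integrable under Wiener measure.
\end{enumerate}
We omit the path argument when it is clear. A \emph{Brownian solution} is a pair $(Y,Z)$ on Wiener space, adapted to the Brownian filtration $(\cF_t)$, with $\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2\ud t]<\infty$ and
\[
\ud Y_t=-f(t,Y_t,Z_t)\,\ud t+Z_t\,\ud W_t .
\]
Its terminal value is arbitrary. It \emph{solves} \eqref{bsde} if $Y_T=\xi$. Being a functional of $W$, it is defined on any space that carries a Brownian motion.

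A \emph{convergent sequence of data} is a sequence $(\mathscr D^k)$, on some probability space with a Brownian motion $W$, that satisfies the following conditions.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $X^k$ is an $\R^d$-valued square-integrable $\mathbb G^k$-martingale with $X^k_0=0$ and $\langle X^k\rangle=C^kI_d$. There are constants $K$ and $\Phi^k\to0$ such that $C^k_T\le K$ and $\Delta C^k\le\Phi^k$.
\item Both $\sup_t|X^k_t-W_t|$ and $\varepsilon_k:=\sup_t|C^k_t-t|$ tend to $0$ in probability.
\item $\xi^k$ is $\cG^k_T$-measurable, and $\xi^k\to\xi(W)$ in $L^2$.
\item $f^k$ is $\mathbb G^k$-predictable and continuous in $(y,z)$. After increasing $L$ if necessary, $|f^k(t,y,z)|\le g^k_t+L(|y|+|z|)$, where the variables $\int_{(0,T]}|g^k|^2\ud C^k$ are uniformly integrable.
\item Let $\gamma^k_s:=\inf\{t:C^k_t\ge s\}\wedge T$. For every $R>0$,
\[
\sup_{|y|+|z|\le R}\big|f^k(\gamma^k_s,y,z)-f(s,W,y,z)\big|\longrightarrow0\quad\text{in measure.}
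\]
\end{enumerate}
A solution of \eqref{bsdek} consists of a c\`adl\`ag adapted process $Y^k$, a predictable process $Z^k$, and a martingale $N^k$ with $N^k_0=0$ and $\langle N^k,X^k\rangle=0$. We require that $\sup_t|Y^k_t|^2$, $\int|Z^k|^2\ud C^k$ and $|N^k_T|^2$ be integrable. Solutions need not be unique, and our results hold for any choice of them. We set
\[
\hat Z^k_s:=Z^k_{\gamma^k_s}\one_{\{s\le C^k_T\}},\qquad s>0 .
\]

\begin{definition}\label{def:rel}
A \emph{relaxed solution} is defined on a filtered probability space on which $W$ is a Brownian motion for the filtration. It consists of a c\`adl\`ag adapted process $Y$, a square-integrable martingale $M$ with $M_0=Y_0$, and a predictable probability kernel $\nu_t(\ud z)$ on $\R^{\ell\times d}$. We require $\E[\sup_t|Y_t|^2+\int_0^T\!\int|z|^2\nu_t(\ud z)\ud t]<\infty$ and:
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
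\item $Y_t=\xi(W)+\int_t^T\!\int f(s,W,Y_s,z)\,\nu_s(\ud z)\ud s-(M_T-M_t)$;
\item $\langle M,W\rangle_t=\int_0^t\!\int z\,\nu_s(\ud z)\ud s$;
\item $\langle M^c\rangle_t-\int_0^t\!\int zz^\top\nu_s(\ud z)\ud s$ is non-decreasing in the order of symmetric matrices.
\end{enumerate}
We write $\mathscr R$ for the set of laws of $(W,Y)$ on $\sC\times\sL$ that arise from relaxed solutions.
\end{definition}

If $\nu_t=\delta_{Z_t}$, then $M=Y_0+Z\cdot W+N$ with $N$ orthogonal to $W$, and we recover the \emph{weak solutions} of \cite{BR}. In general, (R3) says that the covariance of $\nu_t$ is dominated by the bracket density of the continuous part of $N$.

\section{Stability of backward stochastic differential equations}\label{sec:main}

\begin{theorem}\label{main}
Under \textup{(F1)--(F2)}, the following statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $(Y^n,Z^n)$ and $(\tilde Y^n,\tilde Z^n)$ are Brownian solutions whose terminal values tend to $\xi$ in $L^2$, then $Y^n-\tilde Y^n\to0$ in measure.
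\item Any two relaxed solutions on the same filtered space, with the same $W$, have the same component $Y$.
\item Equation \eqref{bsde} has a unique solution $(Y,Z)$. Moreover, for every convergent sequence of data and all solutions of \eqref{bsdek},
\begin{equation}\label{conv}
\E\Big[\sup_t|Y^k_t-Y_t|^2+\sup_t|(Z^k\cdot X^k)_t-(Z\cdot W)_t|^2+\sup_t|N^k_t|^2+\int_0^T|\hat Z^k_s-Z_s|^2\ud s\Big]\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem describes what happens whether or not these conditions hold.

\begin{theorem}\label{limits}
Under \textup{(F1)--(F2)}, the set $\mathscr R$ is non-empty, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For every convergent sequence of data and all solutions of \eqref{bsdek}, the laws of $(W,Y^k)$ are relatively compact, and all their limit points belong to $\mathscr R$.
\item Every element of $\mathscr R$ is the limit of the laws of $(W,Y^n)$, for some Brownian solutions $(Y^n,Z^n)$ with $Y^n_T\to\xi$ in $L^2$.
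\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

Both theorems follow from four propositions. The first two concern a convergent sequence of data and solutions of \eqref{bsdek}. Let $q^k(\ud s,\ud z):=\delta_{\hat Z^k_s}(\ud z)\ud s$, viewed as a random finite measure on $[0,T]\times\R^{\ell\times d}$ with the weak topology.

\begin{proposition}\label{compact}
The laws of $(W,Y^k,q^k)$ are relatively compact. Each limit point is the law of $(W,Y,\nu_s(\ud z)\ud s)$ for some relaxed solution.
\end{proposition}

\begin{proposition}\label{strong}
Suppose that $(W,Y^k)$ converges in law to $(W,F(W))$ for a Borel map $F:\sC\to\sL$. Then \eqref{bsde} has a solution $(Y,Z)$ with $Y=F(W)$, and \eqref{conv} holds.
\end{proposition}

The other two propositions take place on Wiener space. A \emph{candidate} is a triple $\sP=(y,b,Z)$, where $y\in\R^\ell$ and $b,Z$ are progressive processes with $\int_0^T|b|\ud t\in L^2$ and $\E\int_0^T|Z|^2\ud t<\infty$. To a candidate we attach the process $Y$ and the \emph{defect} $e$,
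\[
Y_t:=y-\int_0^tb_s\,\ud s+\int_0^tZ_s\,\ud W_s,\qquad e_t:=b_t-f(t,Y_t,Z_t),
\]
together with
\begin{gather*}
\eta(\sP):=\E\int_0^T|e_t|\ud t,\qquad \Lambda(\sP):=1+\int_0^T(g_t+|Y_t|+|Z_t|+|b_t|)\ud t,\\
\psi(\sP):=\eta(\sP)+\sup\big\{\E[\Lambda(\sP)^2\one_A]:\Pm(A)\le\eta(\sP)^{1/2}\big\}.
\end{gather*}
A candidate with $\eta(\sP)=0$ is a Brownian solution. If $\eta(\sP_n)\to0$ and the variables $\Lambda(\sP_n)^2$ are uniformly integrable, then $\psi(\sP_n)\to0$.

\begin{proposition}\label{imitate}
For every relaxed solution there are candidates $\sP_n$ such that $\psi(\sP_n)\to0$, $Y^n_T\to\xi$ in $L^2$, and $(W,Y^n)\to(W,Y)$ in law.
\end{proposition}

\begin{proposition}\label{correct}
For every candidate $\sP$ there is a Brownian solution $(Y^*,Z^*)$ with $Y^*_0=y$ and
\[
\E\Big[\sup_t|Y^*_t-Y_t|^2+\int_0^T|Z^*_t-Z_t|^2\ud t\Big]\le c\,\psi(\sP),
\]
where $c$ depends only on $T$ and $L$.
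\end{proposition}

\begin{proof}[Proof of Theorem \ref{limits}]
Part (i) is contained in Proposition \ref{compact}. For part (ii), apply Proposition \ref{correct} to the candidates of Proposition \ref{imitate}.

To see that $\mathscr R\ne\emptyset$, let $f^k$ be the convolution in $(y,z)$ of $\one_{\{g\le k\}}\chi_k(y,z)f$ with a smooth probability density supported in the ball of radius $1/k$. Each $f^k$ is Lipschitz, so the BSDE with data $(\xi,f^k)$ has a solution \cite{PP}. These data form a convergent sequence, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Brownian solutions with terminal values tending to $\xi$ are solutions along a convergent sequence of data. Hence (c) implies (a).

Assume (b), and take two sequences as in (a). Apply Theorem \ref{limits}(i) to the $2\ell$-dimensional system with terminal value $(\xi,\xi)$ and generator $(f(y,z),f(\tilde y,\tilde z))$. The two halves of a relaxed solution of this system are relaxed solutions of \eqref{bsde}, with the marginals of $\nu$ as kernels. By (b) they coincide, so $Y^n-\tilde Y^n\to0$ in measure. This doubling argument is that of \cite{GK}.

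Assume (a). By Theorem \ref{limits} there are Brownian solutions with $Y^n_T\to\xi$. Applying (a) to pairs of subsequences shows that $(Y^n)$ is Cauchy in measure. By (a) again, its limit $F(W)$ is the same for all such sequences. Lemma \ref{apriori} below shows that the convergence also holds in $\sL$, in probability. By Theorem \ref{limits}(ii), the only element of $\mathscr R$ is then the law of $(W,F(W))$. This gives (b). By Theorem \ref{limits}(i), Proposition \ref{strong} applies to every convergent sequence of data. This gives (c).
\end{proof}

\subsection{Uniform a priori estimates}

For a solution of \eqref{bsdek}, put
\[
b^k:=f^k(\cdot,Y^k_-,Z^k),\qquad A^k:=\int_{(0,\cdot]}b^k\,\ud C^k,\qquad M^k:=Y^k+A^k=Y^k_0+Z^k\cdot X^k+N^k .
\]

\begin{lemma}\label{apriori}
After discarding finitely many $k$, the variables
\[
\int_{(0,T]}\big(|Y^k_-|^2+|Z^k|^2+|b^k|^2\big)\ud C^k+\sup_t\big(|A^k_t|^2+|M^k_t|^2+|Y^k_t|^2\big)
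\]
are uniformly integrable.
\end{lemma}

\begin{proof}
We drop the index $k$. With $\kappa:=1+2L+2L^2$ we have
\[
2|Y_-||b|\le\kappa|Y_-|^2+g^2+\tfrac12|Z|^2 .
\]
Let $\beta:=2\kappa+1$, and take $k$ so large that $\beta\Phi^k\le1$. The solution of $\mathcal E=1+\beta\int\mathcal E_-\ud C$ is predictable, and satisfies $1\le\mathcal E\le\mathrm e^{\beta K}$ and $\mathcal E\le2\mathcal E_-$. Put $H:=\int(|Y_-|^2+|Z|^2)\ud C$. By It\^o's formula, $\mathcal E|Y|^2$ is a martingale plus a process with differential
\[
\beta\mathcal E_-|Y_-|^2\ud C+\mathcal E\big(-2Y_-^\top b\,\ud C+|b|^2\Delta C\,\ud C+\ud\operatorname{Tr}\langle M\rangle\big)\ \ge\ \tfrac12\ud H-\mathcal Eg^2\ud C .
\]
Let $\Upsilon:=2\mathrm e^{\beta K}(|\xi^k|^2+\int g^2\ud C)$. Then $\E[H_T-H_\sigma|\cG_\sigma]\le\E[\Upsilon|\cG_\sigma]$ for every stopping time $\sigma$. Since $H$ is predictable, the Garsia--Neveu lemma \cite[VI.99]{DM} gives
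\[
\E[(H_T-\lambda)^+]\le\E[\Upsilon\one_{\{H_T\ge\lambda\}}],\qquad\lambda>0 .
\]
The variables $\Upsilon$ are uniformly integrable and $\E H_T\le\E\Upsilon$. Hence the variables $H_T$ are uniformly integrable. The same follows for $\int|b|^2\ud C$ by (S4), for $\sup|A|^2$ by the Cauchy--Schwarz inequality, and for $|M_T|^2=|\xi^k+A_T|^2$. Lemma \ref{aux}(iv) completes the proof.
\end{proof}

\subsection{Limit points are relaxed solutions}

\begin{proof}[Proof of Proposition \ref{compact}]
\emph{Step 1: time change and tightness.}
Define $\hat Y^k$ and $\hat b^k$ from $Y^k_-$ and $b^k$ in the same way as $\hat Z^k$ from $Z^k$. For Borel $h\ge0$ and $s\le T$,
\[
\int_{(0,t]}h\,\ud C^k=\int_0^{C^k_t}h(\gamma^k_r)\,\ud r,\qquad |\gamma^k_s-s|\le\varepsilon_k .
\]
By Lemma \ref{apriori}, the processes $\hat Y^k$, $\hat Z^k$ and $\hat b^k$ are bounded in $L^2(\ud s\otimes\Pm)$, and
\begin{equation}\label{Ahat}
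\E\sup_t\Big|A^k_t-\int_0^t\hat b^k_s\,\ud s\Big|\longrightarrow0 .
\end{equation}
So $(A^k)$ is C-tight, that is, tight with continuous limit points. The measures $q^k$ are tight. The adapted measures $\tilde q^k:=\delta_{Z^k_t}(\ud z)\ud C^k_t$ have the same limits as $q^k$, because their integrals of a bounded Lipschitz function differ by $O(\varepsilon_k)$.

Doob's inequality and the orthogonality of martingale increments give
\[
\E\int_0^T\sup_{|r-s|\le\varepsilon}|M^k_r-M^k_s|^2\,\ud s\le32\,\varepsilon\,\E|M^k_T|^2 .
\]
By the Kolmogorov--Riesz criterion, $(M^k)$ is tight in $\sL$, and hence so is $(Y^k)$. The same bound, with the C-tightness of $(A^k)$, shows that $\hat Y^k-Y^k\to0$ in $\sL$, in probability.

Let $V^{k,n}:=(\chi_n(Z^k)Z^k)\cdot X^k$. For fixed $n$, the trace of its bracket increases at most as fast as a constant multiple of $C^k$, and its jumps tend to $0$ uniformly in probability. So $(V^{k,n})_k$ is C-tight \cite[VI.4.13 and VI.3.26]{JS}. Along a subsequence,
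\[
\Xi^k:=\big(X^k,\xi^k,Y^k,A^k,\tilde q^k,(V^{k,n})_n\big)\longrightarrow\big(W,\xi(W),Y,A,q,(V^n)_n\big)\quad\text{in law.}
\]
The limit is unchanged if $X^k,Y^k,\tilde q^k$ are replaced by $W,\hat Y^k,q^k$. The time marginal of $q$ is Lebesgue measure, and $\E[\int|Y|^2\ud s+\int|z|^2\ud q]<\infty$ by Fatou's lemma.

\smallskip
\emph{Step 2: the drift.}
Let $f_n:=\chi_n(y,z)f$ and $A^{k,n}_t:=\int_0^tf_n(s,W,\hat Y^k_s,\hat Z^k_s)\ud s$. By (S5) and the $L^2$ bounds, for fixed $n$,
\[
\chi_n(\hat Y^k,\hat Z^k)\hat b^k-f_n(\cdot,W,\hat Y^k,\hat Z^k)\longrightarrow0\quad\text{in }L^1(\ud s\otimes\Pm).
\]
The same bounds give $\E\int(1-\chi_n(\hat Y^k,\hat Z^k))|\hat b^k|\ud s\le c/n$. With \eqref{Ahat}, we obtain
\[
\lim_n\limsup_k\E\sup_t|A^k_t-A^{k,n}_t|=0 .
\]

Now fix $n$ and pass to a Skorokhod representation. In $A^{k,n}$ we may replace the $k$-th copy of $W$ by its limit, by Lemma \ref{aux}(i). We may replace $\hat Y^k$ by $Y$, by the uniform continuity of $f_n$ in $(y,z)$. Lemma \ref{aux}(iii) then shows that $A^{k,n}_t$ tends to $\int_{[0,t]}\!\int f_n(s,W,Y_s,z)\,\ud q$. Letting $n\to\infty$,
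\[
A_t=\int_{[0,t]}\!\int f(s,W,Y_s,z)\,q(\ud s,\ud z).
\]
By the same truncation, $\int_{(0,\cdot]}Z^k\ud C^k$ converges jointly with $\Xi^k$ to $\int_{[0,\cdot]}\!\int z\,\ud q$.

\smallskip
\emph{Step 3: martingale properties.}
Let $\mathcal H_t$ be generated by the restrictions of $W$, $Y$, $q$ and the $V^n$ to $[0,t]$, and let $(\cG_t)$ be the usual augmentation of $(\mathcal H_t)$. We can write $q=\nu_t(\ud z)\ud t$ with a predictable kernel $\nu$.

We use the following observation. Let $U^k$ be $\mathbb G^k$-martingales with uniformly integrable terminal values. Suppose that $(U^k,U^k_T)$ converges in $L^1([0,T])\times\R$, jointly with $\Xi^k$, to $(U,u)$ with $U$ adapted. Then $U_t=\E[u|\cG_t]$ for almost every $t$. Indeed, if $\Psi^k$ is a fixed bounded continuous function of $X^k$, $Y^k$, $\tilde q^k$ and the $V^{k,n}$ restricted to $[0,r]$, then
\[
\E\Big[\Psi^k\Big(U^k_T-\frac1h\int_r^{r+h}U^k_s\,\ud s\Big)\Big]=0 .
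\]
This identity passes to the limit by uniform integrability, and such test functions generate $\mathcal H_r$. Take $r=t+h$ and let $h\downarrow0$ at a Lebesgue point $t$ of the $L^1(\Pm)$-valued map $s\mapsto U_s$.

Apply the observation to the entries of $X^k$, $V^{k,n}$, $M^k$ and
\[
M^k(X^k)^\top-\int Z^k\ud C^k,\qquad M^k(V^{k,n})^\top-\int\chi_n(Z^k)Z^k(Z^k)^\top\ud C^k .
\]
The terminal values are uniformly integrable, because $|M^k_T|^2$ is uniformly integrable and $X^k_T$ and $V^{k,n}_T$ are bounded in $L^2$. We conclude as follows.
\begin{itemize}[leftmargin=*]
\item $W$ and $V^n$ are continuous martingales. By L\'evy's theorem, $W$ is a Brownian motion for $(\cG_t)$.
\item With $M_t:=\E[\xi(W)+A_T|\cG_t]$, the process $M-A$ is a c\`adl\`ag version of $Y$. So (R1) holds.
\item (R2) holds, and $\ud\langle M,V^n\rangle=\int\chi_n(z)zz^\top\nu_t(\ud z)\ud t$.
\end{itemize}

It remains to check (R3). Fix $a\in\R^\ell$. For $\Psi^k\ge0$ as above and $t>r$,
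\[
\E\big[\Psi^k|a^\top(V^{k,n}_t-V^{k,n}_r)|^2\big]=\E\Big[\Psi^k\int_{(r,t]}\!\int\chi_n(z)^2|z^\top a|^2\,\ud\tilde q^k\Big].
\]
By Fatou's lemma, $\ud\langle a^\top V^n\rangle\le\int\chi_n^2|z^\top a|^2\nu_t(\ud z)\ud t$. Since $V^n$ is continuous,
\[
\ud\langle a^\top M^c\rangle\ge2\,\ud\langle a^\top M,a^\top V^n\rangle-\ud\langle a^\top V^n\rangle\ge\int(2\chi_n-\chi_n^2)|z^\top a|^2\nu_t(\ud z)\ud t .
\]
Let $n\to\infty$, for a countable dense set of vectors $a$.
\end{proof}

\subsection{From convergence in law to strong convergence}

\begin{proof}[Proof of Proposition \ref{strong}]
Consider a relaxed solution given by Proposition \ref{compact}. It satisfies $Y=F(W)$. Since the increments of $W$ after $t$ are independent of $\cG_t$, the process $Y$ is adapted to the filtration $(\cF_t)$ of $W$.

Let $b^\circ$ be the $(\cF_t)$-optional projection of $\int f(t,Y_t,z)\nu_t(\ud z)$. By (R1), $Y+\int b^\circ\ud t$ is an $(\cF_t)$-martingale, so it equals $Y_0+Z\cdot W$ for some $(\cF_t)$-predictable $Z$. This is also a $(\cG_t)$-martingale. By uniqueness of the canonical decomposition, $M=Y_0+Z\cdot W$. Now (R2) and (R3) say that $\nu_t$ has mean $Z_t$ and second moment at most $Z_tZ_t^\top$. Hence $\nu_t=\delta_{Z_t}$, and $(Y,Z)$ solves \eqref{bsde}.

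The process $Z$ is a functional of $W$ determined by $F$, so all limit points have the same law. By Lemma \ref{aux}(ii), $Y^k\to Y$ and $q^k\to\delta_{Z_s}(\ud z)\ud s$ in probability. Lemma \ref{aux}(iii), with the integrand $|z-Z_s|\wedge1$, gives $\hat Z^k\to Z$ in measure. By (S5), $\hat b^k\to f(\cdot,Y,Z)$ in measure. Let $A:=\int f(s,Y_s,Z_s)\ud s$. By \eqref{Ahat} and Lemma \ref{apriori}, $\sup_t|A^k_t-A_t|\to0$ in $L^2$. Hence $M^k_T\to M_T$ in $L^2$.

Comparing the variances of these terminal values gives
\[
\E|Y^k_0-\E Y^k_0|^2+\E\int_0^\infty|\hat Z^k_s|^2\ud s+\E|N^k_T|^2\longrightarrow\E\int_0^T|Z_s|^2\ud s .
\]
By Fatou's lemma, the middle term alone has lower limit at least the right-hand side. Therefore $Y^k_0\to Y_0$ and $N^k_T\to0$ in $L^2$, and $\hat Z^k\to Z\one_{(0,T]}$ in $L^2((0,\infty)\times\Omega)$.

Given $\varepsilon>0$, choose $H(w)=\sum_ih_i(w)\one_{(r_i,r_{i+1}]}$ with $\E\int|Z-H(W)|^2\ud t<\varepsilon$. Here the sum is finite, and $h_i$ is a bounded continuous function of finitely many values of $w$ on $[0,r_i]$. Then
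\[
\limsup_k\E\int|Z^k-H(X^k)|^2\ud C^k\le\varepsilon ,
\]
while $H(X^k)\cdot X^k\to H(W)\cdot W$ uniformly in probability. By Doob's inequality, $Z^k\cdot X^k\to Z\cdot W$ uniformly in probability. The same follows for $M^k$ and $Y^k$, and Lemma \ref{apriori} gives \eqref{conv}.
\end{proof}

\subsection{Relaxed solutions can be imitated on Wiener space}

We first split $W$ into $J$ independent Brownian motions, each driving one value of $Z$. We then run these one after another instead of simultaneously. The remaining randomness is produced during short pauses.

\begin{proof}[Proof of Proposition \ref{imitate}]
\emph{Step 1: splitting the Brownian motion.}
There is a map $\bar Z_t(x)$, jointly predictable in $(t,\omega)$ and Borel in $x\in[0,1]$, that sends Lebesgue measure to $\nu_t$ \cite[Lemma 3.22]{Kal}. Let $J$ be a power of $2$. Let $Z^j_t$ and $b^j_t$ be the averages of $\bar Z_t(x)$ and $f(t,Y_{t-},\bar Z_t(x))$ over $x\in[\frac{j-1}J,\frac jJ]$. By martingale convergence in $x$ and the continuity of $f$,
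\begin{equation}\label{rhoJ}
\varrho_J:=\frac1J\sum_{j=1}^J\E\int_0^T|b^j_t-f(t,Y_t,Z^j_t)|\wedge1\,\ud t\longrightarrow0\qquad(J\to\infty).
\end{equation}

Fix $J$, and let $S:=(W,M^c)$. By the Lebesgue decomposition of $\langle S\rangle$, there are a predictable set $\Theta$ of full $\ud t\otimes\Pm$-measure and a predictable matrix $a$ with $\one_\Theta\,\ud\langle S\rangle=a\,\ud t$. Put
\[
Q:=J^{-1/2}\begin{pmatrix}I_d&\cdots&I_d\\ Z^1&\cdots&Z^J\end{pmatrix}.
\]
By (R2), (R3) and Jensen's inequality, $QQ^\top\le a$. Hence the pseudo-inverse $a^+$ satisfies $aa^+Q=Q$ and $Q^\top a^+Q\le I$.

Enlarge the space by an independent $Jd$-dimensional Brownian motion $B'$, and set
\[
B=(B^1,\dots,B^J):=(\one_\Theta Q^\top a^+)\cdot S+(I-Q^\top a^+Q)^{1/2}\cdot B' .
\]
Then $\langle B\rangle_t=tI$ and $\ud\langle S,B\rangle=Q\,\ud t$. So $B$ is a Brownian motion, and $S-Q\cdot B$ is orthogonal to $B$. The first $d$ coordinates of $S-Q\cdot B$ have zero bracket. Consequently,
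\begin{equation}\label{split}
W=J^{-1/2}\sum_jB^j,\qquad Y_t=N_t-\frac1J\sum_j\int_0^tb^j_s\,\ud s+J^{-1/2}\sum_j\int_0^tZ^j_s\,\ud B^j_s,
\end{equation}
where $N$ is a martingale orthogonal to $B$, with $N_0=Y_0$ and $\E|N_T|^2\le\E|M_T|^2$.

\smallskip
\emph{Step 2: discretisation.}
Let $\delta:=T/n$ and $t_i:=i\delta$. Choose processes $Z^{j,n},b^{j,n}$ that equal $\cG_{t_i}$-measurable variables $Z^j_i,b^j_i$ on $(t_i,t_{i+1}]$, and that converge to $Z^j,b^j$ in $L^2(\ud t\otimes\Pm)$ as $n\to\infty$. For $0\le i<n$, put
\[
D_i:=N_{t_i}-N_{t_{i-1}},\qquad U_i:=\big(D_i,(Z^j_i,b^j_i)_j\big),\qquad G_i=(G^j_i)_j:=\delta^{-1/2}(B_{t_{i+1}}-B_{t_i}),
\]
with the convention $N_{t_{-1}}:=\E Y_0$. Let $\mathcal O_i:=(U_0,G_0,\dots,U_{i-1},G_{i-1})$.

The vector $G_i$ is standard Gaussian and independent of $(\mathcal O_i,U_i)$. Moreover,
\begin{equation}\label{centred}
\E[D_i|\mathcal O_i]=0 .
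\end{equation}
This is clear for $i=0$. For $i\ge1$, a bounded function of $\mathcal O_i$ is the sum of a $\cG_{t_{i-1}}$-measurable variable and a stochastic integral against $B$ over $[t_{i-1},t_i]$. Both terms are orthogonal to $D_i$.

By \cite[Lemma 3.22]{Kal}, there are Borel maps $\varphi_i$ such that $\varphi_i(o,\theta)$, with $\theta$ uniform on $[0,1]$, has the conditional law of $U_i$ given $\mathcal O_i=o$.

\smallskip
\emph{Step 3: the candidate.}
We now work on Wiener space. Let $\varepsilon:=1/n$. Cut $[t_i,t_{i+1}]$ into an initial \emph{pause} of length $\varepsilon\delta$, followed by $J$ \emph{slots} of length $(1-\varepsilon)\delta/J$. Let $\theta_i$ be a uniform variable computed from the Brownian increment over the pause. Let $G^j_i$ be the normalised increment over the $j$-th slot. Define recursively $U_i:=\varphi_i(\mathcal O_i,\theta_i)$. The family $(U_i,G_i)_{i<n}$ then has the same law as in Step 2.

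By \eqref{centred}, $\E[D_i|\cF_{t_i}]=0$, and $D_i$ is known at the end of the pause. So $D_i$ is a stochastic integral over the pause. Define a candidate $\sP_{J,n}=(\E Y_0,b^n,Z^n)$ as follows. On the pause, $b^n=0$ and $Z^n$ is the integrand of $D_i$. On the $j$-th slot, $(b^n,Z^n)=(b^j_i,Z^j_i)$.

\smallskip
\emph{Step 4: the limit $n\to\infty$.}
By the transfer theorem \cite[Theorem 6.10]{Kal}, an extension of the space of Step 2 carries Brownian motions $W^n$ with the following property: the variables $(U_i,G_i)_{i<n}$ computed from $W^n$ as in Step 3 are those of Step 2. We evaluate the candidate at $W^n$.

By \eqref{split}, $W^n_{t_i}-\sqrt{1-\varepsilon}\,W_{t_i}$ is the sum of the increments of $W^n$ over the earlier pauses, whose total length is at most $\varepsilon T$. Both $W^n$ and $W$ are Brownian motions, so $W^n\to W$ uniformly in probability.

At the end of the $i$-th pause,
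\[
Y^n_{t_i+\varepsilon\delta}=N_{t_i}-\frac{1-\varepsilon}J\sum_j\int_0^{t_i}b^{j,n}_s\,\ud s+\sqrt{\frac{1-\varepsilon}J}\sum_j\int_0^{t_i}Z^{j,n}_s\,\ud B^j_s .
\]
By \eqref{split}, this differs from $Y_{t_i}$ by $o(1)$ in $L^2$, uniformly in $i$. The increments of $Y^n$ over $[t_i+\varepsilon\delta,t_{i+1}]$ are also uniformly $o(1)$ in $L^2$. During the pauses, $Y^n_t$ stays bounded in $L^2$. Hence $Y^n\to Y$ in $L^2(\ud t\otimes\Pm)$, and $Y^n_T-Y_{T-\delta}\to0$ in $L^2$.

Since $\xi(W)$ is $\cG_{T-}$-measurable, (R1) gives $Y_{T-\delta}\to\xi(W)$ in $L^2$. By Lemma \ref{aux}(i) and equality of laws, $\xi(W^n)\to\xi(W)$ in $L^2$. Thus $Y^n_T-\xi(W^n)\to0$ in $L^2$.

On the union of the slots with index $j$, the defect $e^n$ agrees with the process $b^{j,n}-f(\cdot,W^n,Y^n,Z^{j,n})$. By Lemma \ref{aux}(i), this process converges in measure to $b^j-f(\cdot,W,Y,Z^j)$. The indicator of that union converges weakly to $1/J$. Therefore
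\[
\E\int_0^T|e^n_t|\wedge1\,\ud t\longrightarrow\varrho_J .
\]

Finally, the integral of $\E|Z^n|^2$ over the pauses is at most $\E|M_T|^2$. So the upper limits of the $L^2(\ud t\otimes\Pm)$-norms of $Y^n$, $Z^n$, $b^n$ and $e^n$ are bounded independently of $J$. By the Cauchy--Schwarz inequality on the pauses and Jensen's inequality on the slots,
\[
\Lambda(\sP_{J,n})\le1+\int_0^Tg_t(W^n)\,\ud t+\int_0^T\Big(|Y_t|+\int\big(|z|+|f(t,Y_t,z)|\big)\nu_t(\ud z)\Big)\ud t+r_{J,n},
\]
where $r_{J,n}\to0$ in $L^2$ as $n\to\infty$. The two integrals are in $L^2$, and their laws do not depend on $J$ or $n$.

Let $J\to\infty$, with $n=n(J)$ large enough. By \eqref{rhoJ}, the defects tend to $0$ in measure. They are bounded in $L^2$, so $\eta(\sP_{J,n(J)})\to0$. The variables $\Lambda(\sP_{J,n(J)})^2$ are uniformly integrable, so $\psi(\sP_{J,n(J)})\to0$.
\end{proof}

\subsection{Approximate solutions can be corrected}

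Replacing $b$ by $f(\cdot,Y,Z)$ displaces $Y$, and we have no modulus of continuity with which to control the effect of this displacement. We therefore return the displacement to zero at frequent intervals, by fair bets. Each bet leaves a displacement of order one with a small probability.

For candidates with the same initial value, put
\[
\|\sP-\sP'\|^2:=\E\Big[\Big(\int_0^T|b-b'|\ud t\Big)^2+\int_0^T|Z-Z'|^2\ud t\Big].
\]
This metric is complete, and $\E\sup_t|Y_t-Y'_t|^2\le8\|\sP-\sP'\|^2$. The functional $\eta$ is continuous for it, by the continuity and linear growth of $f$.

\begin{lemma}\label{bet}
For every candidate $\sP$ there are candidates $\sP^n$ with the same initial value such that $\psi(\sP^n)\to0$ and $\|\sP^n-\sP\|^2\le c\,\psi(\sP)$, where $c$ depends only on $T$ and $L$.
\end{lemma}

\begin{proof}
Write $\eta,\Lambda,\psi$ for the quantities attached to $\sP$. We may assume $\eta>0$.

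\smallskip
\emph{The bets.} Let $\delta:=T/n$ and $t_i:=i\delta$. For $1\le i<n$, put
\[
\rho_i:=\int_{t_{i-1}}^{t_i}e_s\,\ud s,\qquad p_i:=|\rho_i|\wedge1 .
\]
Let $\theta_i$ be a uniform variable computed from the Brownian increment over the \emph{betting interval} $[t_i,t_i+\delta/n]$. With the convention $0/0=0$, set
\[
E_i:=\{\theta_i<p_i\},\qquad\Delta_i:=\frac{\rho_i}{p_i}\one_{E_i}-\rho_i .
\]
Then $\E[\Delta_i|\cF_{t_i}]=0$ and $\E[|\Delta_i|^2|\cF_{t_i}]\le|\rho_i|$.

Let $I$ be the first index for which $E_i$ occurs. Put $\tau:=t_I+\delta/n$ if $I<\infty$, and $\tau:=T$ otherwise. By martingale representation there is a process $\zeta$, supported on the betting intervals, whose stochastic integral over the $i$-th one is $\one_{\{I\ge i\}}\Delta_i$. We have
\begin{equation}\label{betcost}
\Pm(I<\infty)\le\eta\wedge1\le\eta^{1/2},\qquad\E\int_0^T|\zeta|^2\ud t\le\eta,\qquad\E\Big(\int_0^T|\zeta|\ud t\Big)^2\le\delta\eta .
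\end{equation}

\emph{The new candidate.} Write $R:=Y^n-Y$, and define
\[
Z^n:=Z+\zeta,\qquad b^n_t:=f(t,Y_t+R^\circ_t,Z_t).
\]
Here $R^\circ_t:=0$ for $t\le\tau$, and $R^\circ_t:=R_{\tau\vee t_i}$ for $t>\tau$ with $t\in(t_i,t_{i+1}]$. This is an explicit recursion over the grid.

Up to time $\tau$ we have $\ud R=e\,\ud t+\zeta\,\ud W$. By induction on $i$,
\begin{equation}\label{Rform}
R_t=\int_{t_i}^te_s\,\ud s+\frac{\rho_i}{p_i}\Pm(E_i|\cF_t),\qquad t\in[t_i,t_{i+1}],\ t\le\tau,
\end{equation}
where the last term is absent for $i=0$. Hence $|R|\le1+\int_0^T|e|\ud t\le c\Lambda$ on $[0,\tau]$. After $\tau$ we have $\ud R=(b-b^n)\ud t$, so Gronwall's lemma gives $\sup_t|R_t|\le c\Lambda$. It follows that
\begin{equation}\label{dom}
|b^n|\le g+L(|Y|+|Z|+c\Lambda),\qquad\int_0^T|b^n-b|\ud t\le\int_0^T|e|\ud t+c\Lambda\one_{\{I<\infty\}} .
\end{equation}

By Markov's inequality, $\int_0^T|e|\ud t$ exceeds $\eta^{1/2}$ with probability at most $\eta^{1/2}$. It is bounded by $c\Lambda$, so $\E(\int_0^T|e|\ud t)^2\le c\psi$. Together with \eqref{betcost} and \eqref{dom}, this gives $\|\sP^n-\sP\|^2\le c\psi$. Also $\Lambda(\sP^n)\le c\Lambda+\int_0^T|\zeta|\ud t$, so the variables $\Lambda(\sP^n)^2$ are uniformly integrable.

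\smallskip
\emph{The new defect.} The betting intervals have total length at most $\delta$. Outside them, the defect of $\sP^n$ is
\[
f(t,Y_t+R^\circ_t,Z_t)-f(t,Y_t+R_t,Z_t).
\]
At such times $t\le\tau$, the last term of \eqref{Rform} vanishes. So, at all times outside the betting intervals,
\[
|R_t-R^\circ_t|\le\max_i\int_{t_i}^{t_{i+1}}(|e|+|b|+|b^n|)\,\ud s .
\]
By the first bound in \eqref{dom}, the right-hand side tends to $0$ almost surely. For fixed $(t,\omega)$, the map $f(t,\cdot,Z_t)$ is uniformly continuous on the ball of radius $c\Lambda$ around $Y_t$. Hence the defects tend to $0$ in measure. They are bounded in $L^2(\ud t\otimes\Pm)$ by \eqref{betcost} and \eqref{dom}. Thus $\eta(\sP^n)\to0$, and so $\psi(\sP^n)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{correct}]
We may assume $\psi(\sP)>0$. Starting from $\sP_0:=\sP$, Lemma \ref{bet} yields candidates with
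\[
\psi(\sP_m)\le4^{-m}\psi(\sP),\qquad\|\sP_{m+1}-\sP_m\|^2\le c\,4^{-m}\psi(\sP).
\]
They converge to a candidate $\sP^*$ with $\|\sP^*-\sP\|^2\le4c\,\psi(\sP)$. By continuity, $\eta(\sP^*)=0$.
\end{proof}

\subsection{On the nature of the conditions}

We did not assume weak convergence of the filtrations, in contrast with \cite{PPS}. It is not needed here because $W$ remains a Brownian motion in every limit filtration.

Condition (S5) allows $f$ to be only measurable in time. A terminal stopping time bounded by $T$ can therefore be included in the generator.

The form of the bracket in (S1) is a normalisation. Suppose instead that $\langle X^k\rangle=\int c^k\ud C^k$, where $c^k$ and $(c^k)^{-1}$ are uniformly bounded and $c^k_{\gamma^k}\to I_d$ in measure. Replacing $X^k$ by $(c^k)^{-1/2}\cdot X^k$ and $Z^k$ by $Z^k(c^k)^{1/2}$ brings us back to (S1)--(S5).

The Brownian motion in the limit is used to place the bets and to produce the extra randomness. Some such noise is necessary. For the generator of Theorem \ref{counter}(i) below, the ordinary differential equation $y'=-f(t,y)$, $y_T=0$, has a unique solution. By the Arzel\`a--Ascoli theorem it depends continuously on its terminal value. Yet the same equation has a non-zero solution in a filtration generated by coin tosses. So the analogue of Theorem \ref{main} fails for deterministic limits. We do not treat limits that have both a Brownian part and jumps.

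\section{Examples and applications}\label{sec:ex}

\subsection{Random walk schemes}

Let $\delta=T/k$ and $t_i=i\delta$. Let $X^k$ be the rescaled random walk built from i.i.d.\ centred steps with identity covariance, coupled with $W$ so that $X^k\to W$ uniformly in probability. Let $f$ be deterministic and jointly continuous, with $g$ constant, and let $\xi^k\to\xi(W)$ in $L^2$. Consider the scheme $Y^k_T=\xi^k$,
\[
Z^k_{t_{i+1}}=\delta^{-1}\E\big[Y^k_{t_{i+1}}(\Delta X^k_{t_{i+1}})^\top\big|\cG^k_{t_i}\big],\qquad Y^k_{t_i}=\E\big[Y^k_{t_{i+1}}\big|\cG^k_{t_i}\big]+\delta f(t_{i+1},Y^k_{t_i},Z^k_{t_{i+1}}).
\]
For $L\delta<1$ it has a solution, by Brouwer's theorem and measurable selection. It is of the form \eqref{bsdek} with $C^k_t=\delta\lfloor t/\delta\rfloor$, and (S1)--(S5) hold. So its limit points are always relaxed solutions, and it converges in the sense of \eqref{conv} whenever condition (a) of Theorem \ref{main} holds.

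\subsection{Scalar equations}

\begin{corollary}
Let $\ell=1$ and let $g$ be constant. Then statement \textup{(c)} of Theorem \ref{main} holds if and only if \eqref{bsde} has a unique solution.
\end{corollary}

\begin{proof}
Jia and Yu \cite{JY} prove the following under these assumptions. If \eqref{bsde} has a unique solution $Y$, then any Brownian solutions with $Y^n_T\to\xi$ in $L^2$ satisfy $\E\sup_t|Y^n_t-Y_t|^2\to0$. This gives (a). The converse is part of (c).
\end{proof}

\subsection{Systems with a one-sided modulus}

Let $\rho:\R_+\to\R_+$ be continuous, concave and increasing, with $\rho(0)=0$ and $\int_{0+}\ud u/\rho(u)=\infty$. Consider the inequality
\begin{equation}\label{osgood}
2(y-y')^\top\big(f(t,y,z)-f(t,y',z')\big)\le\rho(|y-y'|^2)+|z-z'|^2 .
\end{equation}

\begin{corollary}
Statement \textup{(c)} of Theorem \ref{main} holds in each of the following cases.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
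\item Inequality \eqref{osgood} holds for all arguments.
\item Equation \eqref{bsde} has a solution $(Y,Z)$, and \eqref{osgood} holds with $(y',z')=(Y_t,Z_t)$ for all $(y,z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u(t)$ be the mean square difference at time $t$ of two Brownian solutions, one of which is $Y$ in case (ii). It\^o's formula and Jensen's inequality give $u(t)\le u(T)+\int_t^T\rho(u(s))\ud s$. By Bihari's inequality, $\sup_tu(t)\to0$ as $u(T)\to0$. So (a) holds.
\end{proof}

Case (i) covers generators that are Lipschitz in $z$ and monotone or Osgood continuous in $y$. Case (ii) applies when $g$ is constant, $f$ is locally Lipschitz in $(y,z)$ uniformly in $(t,w)$, and there is a solution with bounded $Y$ and $Z$.

\subsection{Uniqueness does not imply stability}

\begin{theorem}\label{counter}
Let $d=1$ and $\xi=0$. There are bounded deterministic generators satisfying \textup{(F2)} for which the statements of Theorem \ref{main} fail, although
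\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\ell=2$, the generator does not depend on $z$, and $0$ is the only solution of \eqref{bsde}; or
\item $\ell=4$, and $0$ is the only weak solution on any filtered probability space.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The generators.}
Let $T=6$, and for $j\ge0$ put
\[
h_j:=2^{-j},\qquad t_j:=6-6h_j,\qquad t_j':=t_j+h_j,\qquad t_j'':=t_j+2h_j .
\]
The intervals $I^1_j=[t_j,t_j')$, $I^2_j=[t_j',t_j'')$ and $I^3_j=[t_j'',t_{j+1})$ have length $h_j$ and partition $[0,T)$. Let $\pi$ be the projection onto $[0,1]$, and $\Pi$ the projection onto the closed unit ball.

The first coordinate of $y$ is called $x$. The generator is $f=(f^x,\pi(x/h_j)F)$, where
\[
f^x:=\pi\Big(\frac{x-h_j}{t_j'-t}\Big)\ \text{ on }I^1_j,\qquad f^x:=-\pi(x/h_j)\,\Gamma\ \text{ on }I^2_j\cup I^3_j .
\]
We take $F=0$ on $I^1_j$. On the other intervals, $F$ and the penalty $\Gamma\in[0,1]$ are as follows.

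In case (i), $y=(x,v)\in\R^2$, and
\begin{align*}
\Gamma&:=|v|\wedge1,&F&:=0&&\text{on }I^2_j,\\
\Gamma&:=\big||v|-(t_{j+1}-t)\big|\wedge1,&F&:=\Pi\big(v/(t_{j+1}-t)\big)&&\text{on }I^3_j .
\end{align*}
In case (ii), $y=(x,v,u)\in\R\times\mathbb C\times\R$, with $\mathbb C=\R^2$. Let $z^v$ be the part of $z$ that corresponds to $v$, and let $m:=(\mathrm iv)^\top z^v/h_j^2$. We set
\begin{align*}
\Gamma&:=\big(|u|+(1-|m|)^+\big)\wedge1,&F&:=\big(\tfrac12\Pi(v),\Pi(m)\big)&&\text{on }I^2_j,\\
\Gamma&:=0,&F&:=\big(\Pi(v/(t_{j+1}-t)),0\big)&&\text{on }I^3_j .
\end{align*}

\emph{Uniqueness.}
Consider a solution in case (i), or a weak solution in case (ii). Let $r(t)$ be the Lebesgue measure of $[t,T]\cap\bigcup_jI^1_j$. Then $r(t)=h_j+t_j'-t$ on $I^1_j$, and $r=h_j$ on $[t_j',t_{j+1}]$. Since $f^x\le1$ on $\bigcup_jI^1_j$ and $f^x\le0$ elsewhere, we have $x_t\le r(t)$.

On $[t_j',t_{j+1}]$, the process $x$ is a submartingale bounded above by $h_j$. So on the event $E:=\{x_{t_j'}=h_j\}$ it stays equal to $h_j$, and $\Gamma=0$ almost everywhere on that interval. We claim that $\Pm(E)=0$.

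In case (i), the vanishing of $\Gamma$ forces $|v|$ to jump from $0$ to $h_j$ at $t_j''$. This is impossible, because Brownian solutions are continuous. In case (ii), it forces $u=0$ and $|m|\ge1$ almost everywhere on $I^2_j$. Since $E\in\cG_{t_j'}$, the drift of $\one_Eu$ must then vanish on $I^2_j$. But on $E$ this drift has modulus $|\Pi(m)|=1$. The claim follows.

Thus $x_{t_j'}<h_j$ almost surely, and therefore $x_{t_j'-}=\E[x_{t_j'}|\cG_{t_j'-}]<h_j$. On $I^1_j$, let
\[
\vartheta_t:=\frac{(x_t-h_j)^+}{t_j'-t}\in[0,1].
\]
Along the solution, $f^x=\vartheta$ on $I^1_j$. By Tanaka's formula, $(x-h_j)^++\int\vartheta\,\ud t$ is a submartingale there. Integration by parts shows that $\vartheta$ is a submartingale as well. It is bounded, non-negative, and almost surely zero near $t_j'$. Hence $\vartheta=0$ on $I^1_j$.

This holds for every $j$, so $f^x\le0$ along the solution, and $x\le0$. But $f$ vanishes when $x\le0$. So $Y$ is a martingale with terminal value $0$, and $Y=0$.

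\smallskip
\emph{A non-zero relaxed solution.}
Take fair signs $\varsigma_j$ and a real Brownian motion $B$, all independent of each other and of $W$. In both cases let $x_t:=r(t)$, and reveal $\varsigma_j$ at the time it is first used.

In case (i), let $v_t:=\varsigma_j(t_{j+1}-t)$ on $I^3_j$ and $v_t:=0$ elsewhere. Take $\nu=\delta_0$.

In case (ii), let $u:=0$ and
\[
v_t:=0\ \text{ on }I^1_j,\qquad v_t:=\varsigma_jh_j\mathrm e^{\mathrm i(B_t-B_{t_j'})}\ \text{ on }I^2_j,\qquad v_t:=v_{t_j''-}\frac{t_{j+1}-t}{h_j}\ \text{ on }I^3_j .
\]
On $I^2_j$ we have $\ud v=-\frac12v\,\ud t+\mathrm iv\,\ud B$. There, let $\nu_t$ give mass $\frac12$ to each of the points $(0,\pm\mathrm iv_{t-},0)$, at which $m=\pm1$. Elsewhere let $\nu_t:=\delta_0$. The drift of $u$ then averages to $0$, and (R2) and (R3) hold, the latter with equality.

In both cases $\Gamma=0$ along the solution, and the jumps $\varsigma_jh_j$ form a square-integrable martingale. So (R1) holds. Since $0$ is also a relaxed solution, statement (b) of Theorem \ref{main} fails.
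\end{proof}

By Theorem \ref{limits}(ii), both examples have Brownian solutions whose terminal values tend to $0$ and whose first coordinates converge in measure to $r\ne0$.

In these examples uniqueness is proved for one terminal value. We do not know whether uniqueness for \emph{every} square-integrable terminal value implies stability when $\ell\ge2$.

\appendix
\section{Auxiliary results}\label{app}

\begin{lemma}\label{aux}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $W^n$ and $W$ be Brownian motions with $W^n\to W$ uniformly in probability. If $F$ is a Borel map from $[0,T]\times\sC$ to a Polish space, then $F(\cdot,W^n)\to F(\cdot,W)$ in measure.
\item If $(W,U^k)\to(W,F(W))$ in law, where $F$ is Borel with values in a Polish space, then $U^k\to F(W)$ in probability.
\item Let $q^k\to q$ weakly on $[0,T]\times\R^m$, where all these measures have Lebesgue measure as time marginal. Let $\varphi(s,z)$ be measurable in $s$, continuous in $z$, and bounded by an integrable function of $s$. Then $\int\varphi\,\ud q^k\to\int\varphi\,\ud q$.
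\item If $M^k$ are martingales and the variables $|M^k_T|^2$ are uniformly integrable, then so are the variables $\sup_t|M^k_t|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lusin's theorem, $F$ is uniformly continuous on a compact set whose complement has arbitrarily small measure under the product of Lebesgue and Wiener measures. Both $(t,W^n)$ and $(t,W)$ have this product measure as their distribution.

(ii) Apply (i) in a Skorokhod representation.

(iii) By tightness, we may assume that $\varphi$ vanishes for $z$ outside a compact set. Then $s\mapsto\varphi(s,\cdot)$ is Bochner integrable for the supremum norm, and can be approximated in $L^1$ by continuous maps. The error is uniform in $k$ because the time marginals agree.

(iv) Split $M^k_T$ into a uniformly bounded part and a part that is uniformly small in $L^2$. Apply Doob's inequality in $L^4$ to the first part and in $L^2$ to the second.
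\end{proof}

\end{document}
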